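# A direct proof of the nuclearity criterion for embeddings of vector-valued sequence spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haroske, Leopold and Skrzypczak determined when the embedding $\ell_{q_1}(\beta_j\ell_{p_1}^{M_j})\to\ell_{q_2}(\ell_{p_2}^{M_j})$ is nuclear, and computed its nuclear norm. We prove their theorem, for all $1\le p_i,q_i\le\infty$, straight from the definition. The lower bound is Hölder's inequality. The upper bound is an explicit average of rank-one operators. A short third step treats the endpoint $(q_1,q_2)=(1,\infty)$, where the original argument is incomplete. We then deduce their theorem on quasi-bounded domains.

## 1. The theorem and earlier work

An operator $T:X\to Y$ between Banach spaces is *nuclear* if $T=\sum_n a^n\otimes y^n$ with $a^n\in X'$, $y^n\in Y$ and $\sum_n\|a^n\|\|y^n\|<\infty$. Here $(a\otimes y)x=a(x)y$, and the superscript $n$ is an index. The nuclear norm $\nu(T)$ is the infimum of $\sum_n\|a^n\|\|y^n\|$ over all such representations.

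Fix positive integers $M_j$, $j\ge0$. We consider complex arrays $x$ with coordinates $x(i)$, where $i=(j,k)$ and $1\le k\le M_j$. Write $x_j\in\mathbb C^{M_j}$ for the $j$-th block. The space $\ell_q(\ell_p^{M_j})$ has the norm
$$\|x\|_{q,p}=\big\|(\|x_j\|_p)_j\big\|_q .$$
For weights $\beta_j>0$, the space $\ell_q(\beta_j\ell_p^{M_j})$ has the norm $\|(\beta_jx_j)_j\|_{q,p}$. Products of vectors and of arrays are taken coordinatewise.

Let $r'$ denote the exponent conjugate to $r$. For $1\le r_1,r_2\le\infty$ define $t(r_1,r_2)$ by
$$\frac1{t(r_1,r_2)}=\min\Big\{1,\ \frac1{r_1'}+\frac1{r_2}\Big\}.$$
From now on $1\le p_1,p_2,q_1,q_2\le\infty$, and
$$p=t(p_1,p_2),\qquad q=t(q_1,q_2),\qquad X=\ell_{q_1}(\ell_{p_1}^{M_j}),\qquad Y=\ell_{q_2}(\ell_{p_2}^{M_j}).$$

**Theorem 1.** *Let $\lambda$ be an array and put $\gamma_j=\|\lambda_j\|_p$. Then $D_\lambda x=\lambda x$ defines a nuclear operator $X\to Y$ if and only if $\gamma\in\ell_q\cap c_0$. In that case $\nu(D_\lambda)=\|\gamma\|_q$.*

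*In particular, $\mathrm{id}_\beta:\ell_{q_1}(\beta_j\ell_{p_1}^{M_j})\to\ell_{q_2}(\ell_{p_2}^{M_j})$ is nuclear if and only if $(\beta_j^{-1}M_j^{1/p})_j\in\ell_q\cap c_0$, and then*
$$\nu(\mathrm{id}_\beta)=\big\|(\beta_j^{-1}M_j^{1/p})_j\big\|_q .$$

The second statement is the main theorem of Haroske, Leopold and Skrzypczak [4, Theorem 2.9]. It is the case $\lambda(j,k)=\beta_j^{-1}$ of the first, because $x\mapsto(\beta_jx_j)_j$ maps the weighted space isometrically onto $X$. Note that $\ell_q\cap c_0$ is $\ell_q$ for $q<\infty$ and $c_0$ for $q=\infty$.

### Earlier work

The case $M_j\equiv1$ is due to Tong [7]. The only argument for the general case that I know of is the one in [4], which follows Tong's method. It has four parts:

1. a formula for the operator norm of a diagonal map between mixed-norm spaces (Lemma 2.5);
2. a proof that taking the diagonal part of a matrix does not increase its norm (Lemma 2.6);
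3. the identification, by trace duality, of the dual of the space of nuclear operators in finite dimensions, and the computation of $\nu$ as a dual norm (Lemma 2.7);
4. a passage to the limit in each direction (Proposition 2.8).

A second argument [4, Remark 2.12] derives sufficiency from Tong's theorem when $q_1\le p_1\le p_2\le q_2$. For later applications to function spaces see [3]. Related criteria for disjointness preserving operators appear in the preprint [9], of which I have seen only excerpts.

At the endpoint $q=\infty$, the necessity of the $c_0$ condition is deduced in [4] from the compactness of $D_\lambda$. This shows that the entries of $\lambda$ tend to zero, but the theorem asserts that the block norms $\gamma_j$ do. Compactness does not give that. For example, take
$$p_1=p_2,\qquad (q_1,q_2)=(1,\infty),\qquad \beta_j=M_j=2^j .$$
Then $\mathrm{id}_\beta$ is compact, while $\gamma_j=1$ for all $j$.

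### What is new

The contribution of this note is the proof.

- Steps 1 and 2 below replace all four parts listed above. They use no trace duality, no operator norm computation, no diagonal projection and no earlier result on nuclear operators. Tong's theorem comes out as a special case.
- The upper bound is constructive. For finitely many blocks it gives an explicit optimal nuclear representation.
- Step 3 supplies the missing endpoint argument. It is needed only when $(q_1,q_2)=(1,\infty)$.

The main observation is that scalar representations, once written as expectations, can be multiplied to give a representation for the mixed norms. The individual devices are classical. For averaging over signs on tensor diagonals see [6, Chapter 2]. For splitting a scalar diagonal into two powers see, for example, [1, Section 3]. Extracting a null sequence from a nuclear representation is a standard device from Grothendieck's theory [2].

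## 2. Proof of Theorem 1

Hölder's inequality gives $\|uv\|_{t(r_1,r_2)}\le\|u\|_{r_1'}\|v\|_{r_2}$. (If $r_2<r_1$, use also $\|v\|_{r_1}\le\|v\|_{r_2}$.) Applying this inside each block and then across the blocks gives
$$\|ay\|_{q,p}\le\|a\|_{q_1',p_1'}\,\|y\|_{q_2,p_2}.\tag{1}$$

For $a\in X'$, write $a(i)$ for its value at the unit vector $e_i$. Testing on finitely supported vectors shows that this array satisfies $\|a\|_{q_1',p_1'}\le\|a\|_{X'}$, also when $q_1=\infty$. Conversely, a finitely supported array $a$ defines a functional on $X$ of norm $\|a\|_{q_1',p_1'}$.

### Step 1. The lower bound

Let $D_\lambda=\sum_na^n\otimes y^n$ be a nuclear representation. Comparing diagonal entries gives $\lambda=\sum_na^ny^n$ coordinatewise. By the triangle inequality and (1),
$$\|\gamma\|_q=\|\lambda\|_{q,p}\le\sum_n\|a^ny^n\|_{q,p}\le\sum_n\|a^n\|\|y^n\|.$$
Hence $\|\gamma\|_q\le\nu(D_\lambda)$.

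### Step 2. The upper bound

**Lemma.** *Let $t=t(r_1,r_2)$, and let $z\in[0,\infty)^m$ satisfy $\|z\|_t=1$. There is a random pair of vectors $(u,v)$, taking finitely many values, such that*
$$\|u\|_{r_1'}=\|v\|_{r_2}=1,\qquad \mathbb E[u(k)v(l)]=z(k)\,\delta_{kl}.$$

*Proof.* If $t=1$, let $u=v=e_k$ with probability $z(k)$.

If $t>1$, then $1/t=1/r_1'+1/r_2$, so $z=fg$ with $\|f\|_{r_1'}=\|g\|_{r_2}=1$. Indeed, for $t<\infty$ take $f=z^{t/r_1'}$ and $g=z^{t/r_2}$, with $0^0=1$. For $t=\infty$ take $f=g=\sqrt z$. Now let $u=\sigma f$ and $v=\sigma g$, where $\sigma$ is uniformly distributed on $\{-1,1\}^m$. ∎

Multiplying coordinates by numbers of modulus one is an isometry of $Y$, so we may assume $\lambda\ge0$. Write $\lambda_j=\gamma_jz_j$ with $z_j\ge0$ and $\|z_j\|_p=1$.

Suppose first that $\gamma$ is supported in a finite set $J$. By homogeneity assume $\|\gamma\|_q=1$. The lemma gives a pair $(U,V)$ for $(\gamma_j)_{j\in J}$ and the exponents $q_1,q_2$. For each $j\in J$ it also gives a pair $(u_j,v_j)$ for $z_j$ and the exponents $p_1,p_2$. Take all these pairs independent, and define random arrays $a,y$ by their blocks:
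$$a_j=U(j)\,u_j,\qquad y_j=V(j)\,v_j\qquad(j\in J),$$
with all other blocks zero. Then $\|a\|_{X'}=\|y\|_Y=1$, and
$$\mathbb E[a(j,k)\,y(h,l)]=\mathbb E[U(j)V(h)]\;\mathbb E[u_j(k)v_h(l)]=\gamma_jz_j(k)\,\delta_{jh}\delta_{kl}.$$
So $D_\lambda=\mathbb E[a\otimes y]$ is a finite convex combination of rank-one operators of norm one. This proves $\nu(D_\lambda)\le\|\gamma\|_q$ for finitely supported $\gamma$.

Now let $\gamma\in\ell_q\cap c_0$ and $\varepsilon>0$. The tails of $\gamma$ tend to zero in $\ell_q$. We can therefore cut $\mathbb N_0$ into finite intervals $J_0,J_1,\dots$ with $\|\gamma 1_{J_m}\|_q\le2^{-m}\varepsilon$ for $m\ge1$. Adding the representations of these pieces gives a nuclear representation of $D_\lambda$ with
$$\sum_n\|a^n\|\|y^n\|\le\|\gamma\|_q+\varepsilon .$$
Thus $D_\lambda$ is nuclear and $\nu(D_\lambda)\le\|\gamma\|_q$.

This completes the proof when $q<\infty$.

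### Step 3. The endpoint $q=\infty$

It remains to show that $\gamma_j\to0$ if $D_\lambda$ is nuclear. If $p_2<p_1$, replacing $p_2$ by $p_1$ preserves nuclearity and leaves $p=1$ unchanged. So assume $r:=p_1\le p_2$.

A convergent positive series stays convergent after division by a suitable positive null sequence. Rescaling the terms of a nuclear representation, we may therefore write
$$D_\lambda=\sum_n\kappa_n\,a^n\otimes y^n,\qquad \kappa_n\to0,\qquad \big\|(\|a^n\|)_n\big\|_{r'}\le1,\qquad \big\|(\|y^n\|)_n\big\|_r\le1 .$$
For each coordinate $i$ put $A_i=(a^n(i))_n\in\ell_{r'}$ and $B_i=(y^n(i))_n\in\ell_r$. The operator $K=\operatorname{diag}(\kappa_n)$ is compact on $\ell_r$. Comparing matrix entries gives, for the bilinear pairing,
$$\langle A_i,KB_{i'}\rangle=\lambda(i)\,\delta_{ii'}.\tag{2}$$

Put $f(i)=\|A_i\|_{r'}$ and $g(i)=\|B_i\|_r$. In each block we exchange the order of the two norms, using Minkowski's inequality and $r\le p_2$ in the case of $g$:
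$$\|f_j\|_{r'}=\big\|(\|a^n_j\|_{r'})_n\big\|_{r'}\le1,\qquad \|g_j\|_{p_2}\le\big\|(\|y^n_j\|_{p_2})_n\big\|_r\le1 .$$
By Hölder's inequality, $\|f_jg_j\|_p\le1$.

Fix $\varepsilon>0$ and let $E=\{i:|\lambda(i)|>\varepsilon f(i)g(i)\}$. By (2), $f$ and $g$ do not vanish on $E$. For distinct $i,i'\in E$, pairing with the unit vector $A_i/f(i)$ and using (2) gives
$$\Big\|K\frac{B_i}{g(i)}-K\frac{B_{i'}}{g(i')}\Big\|_r\ge\frac{|\lambda(i)|}{f(i)g(i)}>\varepsilon .$$
Since $K$ is compact and the $B_i/g(i)$ are unit vectors, $E$ is finite. Every block that misses $E$ satisfies $\gamma_j\le\varepsilon\|f_jg_j\|_p\le\varepsilon$. Hence $\gamma_j\to0$. ∎

## 3. Quasi-bounded domains

For completeness we deduce the function space theorem [4, Theorem 3.16]. The reduction by wavelets is the same as in [4].

An unbounded open set $\Omega\subsetneq\mathbb R^d$ is *quasi-bounded* if $\operatorname{dist}(x,\partial\Omega)\to0$ as $|x|\to\infty$ in $\Omega$. Let $b_j$ be the number of dyadic cubes of side $2^{-j}$ contained in $\Omega$. It is finite by quasi-boundedness, and positive for large $j$. The box packing number is
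$$b(\Omega)=\sup\Big\{\tau>0:\limsup_j2^{-j\tau}b_j=\infty\Big\}=\limsup_j\frac{\log_2b_j}{j}\in[d,\infty].$$

We use Triebel's Besov spaces $\bar B^{s_i}_{p_i,q_i}(\Omega)$ and his notion of a uniformly E-porous domain, as in [4, Definitions 3.4 and 3.10]. These spaces are defined for $1\le p_i\le\infty$ if $s_i>0$, for $1<p_i<\infty$ if $s_i=0$, and for $1\le p_i<\infty$ if $s_i<0$. We need only the following two published facts about uniformly E-porous domains. Neither concerns nuclearity, and both are also quoted in [4].

- **Wavelet isomorphism** [8, Theorem 3.23]. There is a wavelet system on $\Omega$, with $N_j$ functions at level $j$, whose coefficient map is an isomorphism of $\bar B^{s_i}_{p_i,q_i}(\Omega)$ onto $\ell_{q_i}(2^{j(s_i-d/p_i)}\ell_{p_i}^{N_j})$. One sufficiently smooth system serves for both $i=1$ and $i=2$.
- **Number of wavelets** [5]. For $j\ge2$ one has $2^db_{j-2}\le N_j\le b_j$, and the upper bound holds for all $j$.

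**Theorem 2.** *Let $\Omega$ be a uniformly E-porous quasi-bounded domain and let $s_1>s_2$. Put $\delta=s_1-s_2-d(1/p_1-1/p_2)$ and $p=t(p_1,p_2)$. Consider the embedding $\bar B^{s_1}_{p_1,q_1}(\Omega)\to\bar B^{s_2}_{p_2,q_2}(\Omega)$.*

1. *If $p=\infty$, that is, $p_1=1$ and $p_2=\infty$, it is nuclear if and only if $s_1-s_2>d$.*
2. *If $p<\infty$, it is nuclear when $\delta>b(\Omega)/p$, and not nuclear when $\delta<b(\Omega)/p$. In particular, it is not nuclear when $b(\Omega)=\infty$.*

This is the statement of [4, Theorem 3.16], with the cases sorted by $p$ instead of by $b(\Omega)$.

*Proof.* Omit the finitely many levels with $N_j=0$. The wavelet isomorphisms turn the embedding into $D_\lambda:X\to Y$, with $M_j=N_j$ and $\lambda(j,k)=2^{-j\delta}$. By Theorem 1, it is nuclear exactly when the sequence $\gamma_j=2^{-j\delta}N_j^{1/p}$ lies in $\ell_q\cap c_0$.

If $p=\infty$, this means $\delta>0$, that is, $s_1-s_2>d$. If $p<\infty$, the bounds on $N_j$ give
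$$\limsup_j\frac{\log_2\gamma_j}{j}=\frac{b(\Omega)}p-\delta .$$
When this quantity is negative, $\gamma$ decays geometrically. When it is positive, $\gamma$ is unbounded. ∎
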